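\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\HH}{\mathcal H}
\newcommand{\Pt}{\widetilde P}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\begin{center}
\bf CAYLEY TRANSFORM AND COMPLETENESS\\
OF WAVE OPERATORS FOR NON-SELFADJOINT\\
SMOOTH PERTURBATIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} A short proof is given of Stepin's theorem on complete
wave operators for relatively smooth perturbations which need not be
small. The stationary wave operators are identified with strong limits
of products of powers of two Cayley transforms. Completeness then
follows by cancellation. The unperturbed operator need not be
selfadjoint or generate a group, and one hypothesis of the theorem
turns out to be unnecessary.

\bigskip

{\bf Keywords:} Kato smoothness, wave operators, similarity, Cayley
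transform

\bigskip

{\bf 2020 Mathematical Subject Classification:} 47A40, 47A55, 34L25

\bigskip

\begin{center}
\bf \S\,1. Introduction
\end{center}

In [1] T.Kato proved that a closed operator $T$ with real spectrum is
similar to $L=T+B^*A$ if $A$ and $B$ are smooth relative to $T$ and
$T^*$ and the perturbation is small. The similarity is given by wave
operators, defined through integrals of boundary values of resolvents.
Large perturbations were studied locally in [2] and [3]. S.A.Stepin [4]
obtained a global result in which $L$ may have finitely many
eigenvalues and smallness is replaced by a bound on
$A(L-\la I)^{-1}B^*$ away from them. His wave operators satisfy
$WZ=I-P$ and $ZW=I$, where $P$ is the Riesz projection for the discrete
spectrum.

The proof in [4] multiplies the integral formulas in both orders. It
needs almost everywhere boundary values of operator functions and the
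evaluation of two singular double integrals. The second product leaves
a commutator term, which is computed by means of Jordan chains,
separately for real and non-real eigenvalues.

For selfadjoint operators there is a well-known easier route, also due
to Kato (see [1] and [5, \S\,XIII.7]). One differentiates
$e^{itL}e^{-itT}$, obtains a strong limit from smoothness and the
Schwarz inequality, and multiplies the limits. Non-stationary methods
have been developed for generators of semigroups by Lin [6] and for
dissipative operators in [7] and [8]. The closest result of this kind
is that of Frantz [9], who treats relatively compact non-selfadjoint
perturbations of a semibounded selfadjoint operator. All these methods
start from an evolution in time. The hypotheses of [4] do not provide
one: for instance, they restrict an orthogonal summand of $T$ on which
$A$ and $B$ vanish only through its spectrum.

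The purpose of the present paper is to make the easier route available
in the whole setting of [4]. In place of the exponentials we take the
powers of the Cayley transforms $U_0$ and $U$ of $T$ and $L$. These
powers are always defined, and they appear in the Taylor coefficients
of the resolvents in the disc variable. So Parseval's identity turns
smoothness into square summability, and turns the stationary formulas
into telescoping series with sums
$$
W=\slim_{n\to\infty}\,(I-P)\,U^{-n}U_0^n\,,\qquad
Z=\slim_{n\to\infty}\,U_0^{-n}U^n(I-P)\,.
$$
Then $WZ=I-P$ holds already before the limit is taken. The operator
$I-ZW$ has finite rank and commutes with $U_0$, so it vanishes because
$T$ has no eigenvalues.

The convergence argument is Kato's, in discrete time. For unitary
operators this version is known [10, Theorem 2.5], as are the resolvent
description of smoothness [11, Appendix B] and stationary formulas for
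wave operators [12]. Passing to Cayley transforms is also a classical
device. What is added here is the observation that neither unitarity
nor any bound on the powers is needed, together with the rank argument
for $ZW=I$.

The main theorem is proved in Sections 3 and 4. Sections 5 and 6 deduce
the other two theorems of [4], on non-stationary representations and on
the Schroedinger operator. No result of [4] is used without proof.

\bigskip

\begin{center}
\bf \S\,2. Statement of results
\end{center}

Let $T$ be a closed densely defined operator in a Hilbert space $\HH$,
with $\sigma(T)\subset\mathbb R$. As in [4], the operators $A$ and $B$
are bounded, $V=B^*A$ and $L=T+V$. Put
$$
R_0(\la)=(T-\la I)^{-1},\quad R_V(\la)=(L-\la I)^{-1},\quad
Q_V(\la)=AR_V(\la)B^*.
$$
The resolvents of $T^*$ and $L^*$ are $R_0^*(\la)=R_0(\bar\la)^*$ and
$R_V^*(\la)=R_V(\bar\la)^*$.

The Hardy class ${\rm H}_2^\pm$ consists of the analytic functions
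$F:\mathbb C_\pm\to\HH$ with
$\sup_{\varepsilon>0}\int_{\mathbb R}\|F(k\pm i\varepsilon)\|^2dk<\infty$.
They have mean square boundary values $F(k\pm i0)$. The operator $A$ is
{\it smooth relative to} $T$ if $AR_0(\la)\varphi\in{\rm H}_2^\pm$ for
every $\varphi\in\HH$. The conditions imposed on $L$ in [4] are these:

\medskip

$(i)$ {\it $R_V(\la)$ is meromorphic outside $\sigma(T)$, and its poles
form the discrete spectrum $\sigma_d(L)$, consisting of eigenvalues of
finite algebraic multiplicity;}

\smallskip

$(ii)$ {\it $\sigma_d(L)$ is finite, and the rest of $\sigma(L)$ equals
$\sigma(T)$;}

\smallskip

$(iii)$ {\it $Q_V(\la)$ is bounded in $\mathbb C_\pm$ outside every
neighborhood of $\sigma_d(L)$.}

\medskip

Let $\Gamma$ consist of small positively oriented circles around the
points of $\sigma_d(L)$, and set
$$
P=-\frac1{2\pi i}\oint_\Gamma R_V(\la)\,d\la\,,\qquad \Pt=I-P\,.
$$
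We use the standard properties of Riesz projections [13, \S\,III.6]:
$P$ commutes with $R_V(\la)$, the function $R_V(\la)\Pt$ extends
analytically to $\mathbb C\setminus\sigma(T)$, and $P^*$ is the
corresponding projection for $L^*$. The ranges of $P,\Pt,P^*,\Pt^*$ are
denoted by $\HH_d,\HH_c,\HH_d^*,\HH_c^*$ respectively.

\bigskip

{\bf Theorem 1.} {\it Let $T$ have purely continuous real spectrum, let
$A$ and $B$ be smooth relative to $T$ and $T^*$ respectively, and let
$(i)$--$(iii)$ hold. Then there are bounded operators $W$ and $Z$ such
that
\begin{align}
(W\varphi,\psi)&=(\varphi,\psi)-\frac1{2\pi i}\int_{\mathbb R}
\big(AR_0(k+i0)\varphi,BR_V^*(k+i0)\psi\big)\,dk\,,
&&\psi\in\HH_c^*, \label{W}\\
(Z\varphi,\psi)&=(\varphi,\psi)+\frac1{2\pi i}\int_{\mathbb R}
\big(AR_V(k+i0)\varphi,BR_0^*(k+i0)\psi\big)\,dk\,,
&&\varphi\in\HH_c, \label{Z}
\end{align}
the other vector being arbitrary, while $(W\varphi,\psi)=0$ for
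$\psi\in\HH_d^*$ and $Z\varphi=0$ for $\varphi\in\HH_d$. They satisfy
$$
WZ=I-P\,,\qquad ZW=I\,,\qquad W\HH=\HH_c\,,\qquad \ker Z=\HH_d\,.
$$}

This is Theorem 1 of [4] without its additional assumption that
$AR_0(\la)B^*$ is bounded in $\mathbb C_\pm$.

\bigskip

{\bf Theorem 2.} {\it In the setting of Theorem {\rm 1} the restriction
$L_c=L|\HH_c$ is similar to $T$, namely $L_c=WTZ$ in $\HH_c$. If
$T=T^*$, then
$$
W=\slim_{t\to+\infty}e^{itL}\Pt e^{-itT},\qquad
Z=\slim_{t\to+\infty}e^{itT}e^{-itL}\Pt\,.
$$}

Now let $T=-d^2/dx^2$ in ${\rm L}_2(\mathbb R_+)$ with the Dirichlet
condition, and let $V$ be multiplication by a bounded complex function
with
$$
N:=\int_0^\infty x\,|V(x)|\,dx<\infty\,.
$$
For ${\rm Im}\,k\geqslant0$ let $e(x,k)$ be the solution of
$-y''+Vy=k^2y$ asymptotic to $e^{ikx}$ at infinity, and put
$e(k)=e(0,k)$. Absence of spectral singularities means that $e(k)\ne0$
for all real $k$, including $k=0$.

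\bigskip

{\bf Theorem 3.} {\it If $L=-d^2/dx^2+V(x)$ has no spectral
singularities, then $P$ has finite rank and the conclusions of Theorems
{\rm 1} and {\rm 2} hold.}

\bigskip

\begin{center}
\bf \S\,3. Discrete wave operators and completeness
\end{center}

In Sections 3--5 the hypotheses of Theorem 1 are in force. Replacing
$T,A,B$ by $T/a,\,A/\sqrt a,\,B/\sqrt a$ with $a>0$ preserves these
hypotheses, the projection $P$ and the integrals in (\ref{W}),
(\ref{Z}). Since $\sigma_d(L)$ is finite, we may therefore assume that
$\pm i\notin\sigma(L)$.

\bigskip

{\bf Lemma 1} (cf. [4, Lemma 1]). {\it For every $\varphi\in\HH$ the
functions $AR_V(\la)\Pt\varphi$ and $BR_V^*(\la)\Pt^*\varphi$ belong to
${\rm H}_2^+$.}

\bigskip

Indeed, $F(\la)=AR_V(\la)\Pt\varphi$ is analytic outside $\sigma(T)$.
Hence it is bounded on a finite union $K$ of small closed discs
centered at the points of $\sigma_d(L)$, and $K$ contributes a bounded
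amount to $\int\|F(k+i\varepsilon)\|^2dk$. In $\mathbb C_+\setminus K$
the resolvent identity gives
$$
F(\la)=\big(I-Q_V(\la)\big)AR_0(\la)\Pt\varphi\,.
$$
Here the first factor is bounded by $(iii)$, and
$AR_0(\la)\Pt\varphi\in{\rm H}_2^+$. So $F\in{\rm H}_2^+$. The same
argument applies to $L^*=T^*+A^*B$, because
$BR_V^*(\la)A^*=Q_V(\bar\la)^*$.

\bigskip

For a closed densely defined operator $S$ with $\pm i\notin\sigma(S)$
introduce the Cayley transform
$$
U_S=(S+iI)(S-iI)^{-1}=I+2i(S-iI)^{-1}.
$$
It is bounded and has the bounded inverse $I-2i(S+iI)^{-1}$. In
particular $U_{S^*}=(U_S^*)^{-1}$.

\bigskip

{\bf Lemma 2.} {\it Let $G$ be bounded, let
$F(\la)=G(S-\la I)^{-1}\varphi$ extend from a neighborhood of $i$ to a
function of class ${\rm H}_2^+$, and put
$c_n=G(S-iI)^{-1}U_S^n\varphi$. Then $\sum_{n\geqslant0}\|c_n\|^2<\infty$.
If $\widehat F$ and $\widehat c_n$ arise in the same way from another
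triple $\widehat S,\widehat G,\widehat\varphi$, then}
\begin{equation}
\int_{\mathbb R}\big(F(k+i0),\widehat F(k+i0)\big)\,dk
=4\pi\sum_{n=0}^\infty(c_n,\widehat c_n)\,. \label{Pars}
\end{equation}

In fact, put $z=(\la-i)/(\la+i)$. Then
$$
I-zU_S=\frac{2i}{\la+i}\,(S-\la I)(S-iI)^{-1},
$$
and for small $|z|$ the Neumann series gives
$(\la+i)F(\la)=2i\sum_{n\geqslant0}c_nz^n$. The map
$F\mapsto\sqrt\pi\,(\la+i)F$ is a unitary map of ${\rm H}_2^+$, with
the ${\rm L}_2(\mathbb R)$ norm of boundary values, onto the space of
power series in $z$ with square summable coefficients. (This is the
usual correspondence between the Hardy classes of the half-plane and
the disc [14, Chapter 8], applied to each coordinate in an orthonormal
basis.) The image of $F$ has coefficients $2i\sqrt\pi\,c_n$, and both
assertions follow.

\bigskip

Write $U_0=U_T$ and $U=U_L$, so that $U$ commutes with $\Pt$. For
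$n\geqslant0$ put
\begin{align*}
A_n&=AR_0(i)\,U_0^n\,, & B_n&=BR_0^*(i)\,(U_0^*)^{-n},\\
\widetilde A_n&=AR_V(i)\,U^n\Pt\,, &
\widetilde B_n&=BR_V^*(i)\,(U^*)^{-n}\Pt^*.
\end{align*}
Let $X_n$ be any of these four sequences. By the smoothness assumptions
and Lemmas 1 and 2, the map $\varphi\mapsto(X_n\varphi)_{n\geqslant0}$
sends $\HH$ into $\ell_2(\HH)$. It is closed, since each $X_n$ is
bounded. The closed graph theorem gives a constant $C$ with
\begin{equation}
\sum_{n=0}^\infty\|X_n\varphi\|^2\leqslant C^2\|\varphi\|^2,
\qquad\varphi\in\HH. \label{sq}
\end{equation}

\medskip

{\bf Statement 1.} {\it The operators
$$
W_n=\Pt\,U^{-n}U_0^n\,,\qquad Z_n=U_0^{-n}U^n\Pt
$$
are uniformly bounded and converge strongly as $n\to\infty$. Their
limits are the operators $W$ and $Z$ described in Theorem {\rm 1}, and
$WZ=I-P$.}

\bigskip

{\bf Proof.} By the resolvent identity,
$$
U_0-U=2i\,R_V(i)B^*AR_0(i)=2i\,R_0(i)B^*AR_V(i)\,.
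$$
Since $U^{-1}R_V(i)=R_V(-i)$ and $U_0^{-1}R_0(i)=R_0(-i)$, it follows
that
\begin{align*}
W_{n+1}-W_n&=\Pt\,U^{-n-1}(U_0-U)\,U_0^n=2i\,\widetilde B_n^*A_n\,,\\
Z_{n+1}-Z_n&=U_0^{-n-1}(U-U_0)\,U^n\Pt=-2i\,B_n^*\widetilde A_n\,.
\end{align*}
Sum these equalities, pair with a unit vector, and apply the Schwarz
inequality and (\ref{sq}). For $m>n$ this gives
\begin{equation}
\begin{aligned}
\|(W_m-W_n)\varphi\|^2&\leqslant4C^2\sum_{j\geqslant n}\|A_j\varphi\|^2,\\
\|(Z_m-Z_n)\varphi\|^2&\leqslant4C^2\sum_{j\geqslant n}
\|\widetilde A_j\varphi\|^2.
\end{aligned}\label{tail}
\end{equation}
As $W_0=Z_0=\Pt$, both sequences are uniformly bounded by (\ref{sq}),
and they converge strongly. Their limits satisfy
\begin{align*}
(W\varphi,\psi)&=(\varphi,\Pt^*\psi)
+2i\sum_{n=0}^\infty(A_n\varphi,\widetilde B_n\psi)\,,\\
(Z\varphi,\psi)&=(\Pt\varphi,\psi)
-2i\sum_{n=0}^\infty(\widetilde A_n\varphi,B_n\psi)\,.
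\end{align*}
The first expression vanishes for $\psi\in\HH_d^*$ and the second for
$\varphi\in\HH_d$. For $\psi\in\HH_c^*$ and $\varphi\in\HH_c$
respectively, (\ref{Pars}) turns them into (\ref{W}) and (\ref{Z}),
because $2i/(4\pi)=-1/(2\pi i)$. Finally $W_nZ_n=\Pt$ for every $n$.
Products of uniformly bounded strongly convergent sequences converge
strongly, so $WZ=\Pt$.

\bigskip

{\bf Corollary.} {\it $W\HH=\HH_c$ and $\ker Z=\HH_d$.}

\bigskip

This is immediate from $W=\Pt W$, $Z=Z\Pt$ and $WZ=\Pt$.

\bigskip

\begin{center}
\bf \S\,4. Left inverse of the wave operator
\end{center}

{\bf Statement 2.} {\it $ZW=I$.}

\bigskip

{\bf Proof.} Since $Z_nW_n=U_0^{-n}\Pt U_0^n$, we have
$$
E:=I-ZW=\slim_{n\to\infty}\,U_0^{-n}PU_0^n\,.
$$
Replacing $n$ by $n+1$ shows that $E$ commutes with $U_0$. Also
${\rm rank}\,E\leqslant{\rm rank}\,P<\infty$, because a finite linearly
independent system stays independent under small perturbations. Thus
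$E\HH$ is a finite-dimensional invariant subspace of
$U_0=I+2iR_0(i)$. If it were nonzero, it would contain an eigenvector
of $R_0(i)$, that is, an eigenvector of $T$. But $T$ has purely
continuous spectrum. Hence $E=0$, and Theorem 1 is proved.

\bigskip

{\bf Remark.} Finiteness of the multiplicities and absence of
eigenvalues of $T$ were used only in this proof, and both can be
dispensed with. Since $\oint_\Gamma R_0(\mu)\,d\mu=0$, the resolvent
identity yields
$$
PU_0^n\varphi=\frac1{2\pi i}\oint_\Gamma
R_V(\mu)B^*A_n\big(I+(\mu-i)R_0(\mu)\big)\varphi\,d\mu\,.
$$
By (\ref{sq}) the integrand tends to zero boundedly, so
$PU_0^n\varphi\to0$. In the same way $P^*(U_0^*)^{-n}\psi\to0$. Hence
$(E\varphi,\psi)=\lim\,(PU_0^n\varphi,P^*(U_0^*)^{-n}\psi)=0$.

\bigskip

\begin{center}
\bf \S\,5. Similarity and non-stationary representations
\end{center}

Theorem 2 is the combination of the following two statements.

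\bigskip

{\bf Statement 3.} {\it $L_c=WTZ$ in $\HH_c$.}

\bigskip

{\bf Proof.} The identity $UW_{n+1}=W_nU_0$ gives $UW=WU_0$, that is,
$R_V(i)W=WR_0(i)$. By Theorem 1, $W$ is an isomorphism of $\HH$ onto
$\HH_c$ with inverse $Z|\HH_c$. Therefore
$(L_c-iI)^{-1}=W(T-iI)^{-1}Z$ in $\HH_c$. Taking inverses proves the
statement, including the equality of domains.

\bigskip

{\bf Statement 4.} {\it If $T=T^*$, then $e^{itL}\Pt e^{-itT}\to W$ and
$e^{itT}e^{-itL}\Pt\to Z$ strongly as $t\to+\infty$.}

\bigskip

{\bf Proof.} The group $e^{itL}$ exists because $V$ is bounded. By
Statement 3, $e^{itL}\Pt=We^{itT}Z$, so this family is uniformly
bounded. Using $ZW=I$ we get
\begin{equation}
\begin{aligned}
W-e^{itL}\Pt e^{-itT}&=e^{itL}\Pt\,(W-\Pt)\,e^{-itT},\\
Z-e^{itT}e^{-itL}\Pt&=e^{itT}(Z-\Pt)\,e^{-itL}\Pt\,.
\end{aligned}\label{diff}
\end{equation}
For $\la\in\mathbb C_+$ one has
$R_0(\la)\varphi=i\int_0^\infty e^{i\la\tau}e^{-i\tau T}\varphi\,d\tau$,
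and likewise for $R_V(\la)\Pt\varphi$ with $e^{-i\tau L}\Pt$. So
(\ref{Pars}) and Plancherel's theorem give
$$
2\sum_{n=0}^\infty\|A_n\varphi\|^2=
\int_0^\infty\!\|Ae^{-i\tau T}\varphi\|^2d\tau,\qquad
2\sum_{n=0}^\infty\|\widetilde A_n\varphi\|^2=
\int_0^\infty\!\|Ae^{-i\tau L}\Pt\varphi\|^2d\tau.
$$
In particular both integrals are finite. Now apply (\ref{tail}), with
$n=0$ and $m\to\infty$, to the vectors $e^{-itT}\varphi$ and
$e^{-itL}\Pt\varphi$:
\begin{align*}
\|(W-\Pt)\,e^{-itT}\varphi\|^2&\leqslant
2C^2\int_t^\infty\|Ae^{-i\tau T}\varphi\|^2d\tau\,,\\
\|(Z-\Pt)\,e^{-itL}\Pt\varphi\|^2&\leqslant
2C^2\int_t^\infty\|Ae^{-i\tau L}\Pt\varphi\|^2d\tau\,.
\end{align*}
The right-hand sides tend to zero, and (\ref{diff}) completes the
proof.

\bigskip

\begin{center}
\bf \S\,6. Schroedinger operator on the half-axis
\end{center}

To prove Theorem 3 we check the hypotheses of Theorem 1 for
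$A=|V|^{1/2}$ and $B=({\rm sign}\,\overline V)\,|V|^{1/2}$. The check
follows [4, \S\,6] and is included for completeness.

Let $s(x,k)$ solve $-y''+Vy=k^2y$ with $s(0,k)=0$, $s'_x(0,k)=1$. We
use the classical description of the resolvent (see [15]). The spectrum
of $L$ consists of $\sigma(T)=[0,\infty)$ and the points $k^2$ with
$k\in\mathbb C_+$, $e(k)=0$. These points are poles of the resolvent
and eigenvalues of finite algebraic multiplicity. For other
$k\in\mathbb C_+$ the kernel of $R_V(k^2)$ is
$$
R_V(x,\xi,k^2)=s(\min\{x,\xi\},k)\;e(\max\{x,\xi\},k)\,/\,e(k)\,.
$$

For ${\rm Im}\,k\geqslant0$ and $x\geqslant0$ put
$g(x)=\int_0^xe^{2ik\tau}d\tau$, so that
$|g(x)|\leqslant\min\{x,1/|k|\}$. The functions $v=e^{-ikx}e(x,k)$ and
$u=e^{ikx}s(x,k)$ satisfy
$$
v(x)=1+\int_x^\infty\! g(\xi-x)V(\xi)v(\xi)\,d\xi,\qquad
u(x)=g(x)+\int_0^x\! g(x-\xi)V(\xi)u(\xi)\,d\xi.
$$
Successive approximations converge uniformly in $k$ and give
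$$
|v(x)|\leqslant\exp\int_x^\infty\xi\,|V(\xi)|\,d\xi\,,\qquad
|u(x)|\leqslant x\,\exp\int_0^x\xi\,|V(\xi)|\,d\xi\,.
$$
Consequently $e(k)=v(0)$ is analytic in $\mathbb C_+$ and continuous up
to the real axis, and
$$
|e(k)-1|\leqslant\exp(N)\int_0^\infty\min\{\xi,1/|k|\}\,|V(\xi)|\,d\xi
\to0\,,\qquad |k|\to\infty\,.
$$
Since $e(k)$ has no real zeros, it has finitely many zeros in
$\mathbb C_+$ and is bounded away from zero outside every neighborhood
of them. This proves $(i)$ and $(ii)$, and $P$ has finite rank.

The same estimates show that
$|e(k)R_V(x,\xi,k^2)|\leqslant\exp(N)\sqrt{x\xi}$. Passing to the
Hilbert--Schmidt norm we obtain
$$
\|Q_V(k^2)\|\leqslant N\exp(N)\,/\,|e(k)|\,,
$$
which proves $(iii)$. The free kernel is bounded by $\sqrt{x\xi}$, so
$\|AR_0(\la)A^*\|\leqslant N$ for all non-real $\la$. For selfadjoint
$T$ a uniform bound of this kind implies that $A$ is smooth relative to
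$T$ [1, Theorem 5.1]. The same then holds for $B$, since
$\|B\varphi\|=\|A\varphi\|$. Finally, $T$ has purely continuous
spectrum. Thus Theorems 1 and 2 apply, and Theorem 3 is proved.

\bigskip

\begin{center}
\bf References
\end{center}

\begin{enumerate}
\item Kato T. \, Wave operators and similarity for some non-selfadjoint
operators, Math. Annalen, 1966, v.162, p.258-279.

\item Mochizuki K. \, On the large perturbation by a class of
non-selfadjoint operators, J. Math. Soc. Japan, 1967, v.19, p.123-158.

\item Kako T., Yajima K. \, Spectral and scattering theory for a class
of non-selfadjoint operators, Sci. Papers College Gen. Ed. Univ. Tokyo,
1976, v.26, p.73-89.

\item Stepin S. A. \, Complete wave operators in non-selfadjoint Kato
model of smooth perturbation theory, arXiv:1711.02380, 2017.

\item Reed M., Simon B. \, Methods of modern mathematical physics IV:
Analysis of operators, Academic Press, 1978.

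\item Lin S.-C. \, Wave operators and similarity for generators of
semigroups in Banach spaces, Trans. Amer. Math. Soc., 1969, v.139,
p.469-494.

\item Falconi M., Faupin J., Fr\"ohlich J., Schubnel B. \, Scattering
theory for Lindblad master equations, arXiv:1602.04045, 2016.

\item Faupin J., Fr\"ohlich J. \, Asymptotic completeness in
dissipative scattering theory, arXiv:1703.09018, 2017.

\item Frantz N. \, Scattering theory for some non-self-adjoint
operators, arXiv:2302.07519, 2023.

\item Richard S., Suzuki A., Tiedra de Aldecoa R. \, Quantum walks with
an anisotropic coin II: scattering theory, arXiv:1801.02779, 2018.

\item Maeda M. \, Asymptotic stability of small bound state of
nonlinear quantum walks, arXiv:2112.01004, 2021.

\item Tiedra de Aldecoa R. \, Stationary scattering theory for unitary
operators with an application to quantum walks, arXiv:1912.04960, 2019.

\item Kato T. \, Perturbation theory for linear operators,
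Springer-Verlag, 1966.

\item Hoffman K. \, Banach spaces of analytic functions, Prentice-Hall,
1962.

\item Naimark M. A. \, Investigation of the spectrum and the expansion
in eigenfunctions of a non-selfadjoint differential operator of the
second order on a semi-axis, Trudy Moskov. Mat. Obshch., 1954, v.3,
p.181-270.
\end{enumerate}

\end{document}
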